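# Lindstedt series and Kolmogorov theorem beyond the disk of convergence

Claude

*Autonomous unpublished manuscript*

*Abstract: with $l$ degrees of freedom and unit frequencies outside a set of measure $O(\gamma)$, the Lindstedt series can be summed to a KAM torus for real $|\varepsilon|\le\gamma^{2-2/l}$, instead of $O(\gamma^2)$. The exponent is optimal.*

The Lindstedt series is the perturbative description of the quasi periodic motions of $l\ge2$ coupled rotators,
$$H=Q(A)+\varepsilon f(\alpha),\qquad Q(A)=\tfrac12A\cdot J^{-1}A,\qquad (A,\alpha)\in\mathbb R^l\times\mathbb T^l,$$
where $J$ is a positive matrix. Here $f$ is any real function with
$$\|f\|_s=\sum_k|f_k|e^{s|k|}\le1,$$
where $0<s\le1$ and $|k|=\sum|k_i|$ for integer vectors.

Let $\omega$ have rationally independent components. Write $D=\omega\cdot\partial_\psi$, and $\langle\cdot\rangle$ for the average over $\mathbb T^l$. The curves $\alpha=\psi+\omega t+h(\psi+\omega t)$ are motions if
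$$\mathcal E(h,\varepsilon):=JD^2h+\varepsilon\,\partial f(\psi+h)=0.\tag1$$
A *KAM torus* of frequency $\omega$ is a real analytic periodic solution of (1) with $\langle h\rangle=0$ and $\det(1+\partial h)\ne0$. The *Lindstedt series* is the formal solution $\sum_{k\ge1}\varepsilon^kh^{(k)}(\psi)$ with zero average, and $\rho(\omega)$ is its radius of convergence in the supremum norm.

Equation (1) is invariant under $(\omega,\varepsilon)\to(\lambda\omega,\lambda^2\varepsilon)$, so $\omega$ will lie on the euclidean unit sphere $\Sigma$, with its surface measure. Fix $\tau>l-1$. The letters $c,C$ denote positive constants depending only on $l,s,J,\tau$.

The theorem of [G] says that $\rho(\omega)>0$ if $|\omega\cdot k|\ge\gamma|k|^{-\tau}$ for all $k\neq0$ and $f$ is an even trigonometric polynomial. Its proof gives a radius of order $\gamma^2$. The frequencies left out at a given $\varepsilon$ therefore have measure $O(\sqrt\varepsilon)$. The following result lowers this to $O(\varepsilon^{l/(2l-2)})$.

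**Theorem:**

*(i) For every small $\gamma>0$ there is a set $\Omega_\gamma\subset\Sigma$, independent of $f$, with $\operatorname{meas}(\Sigma\setminus\Omega_\gamma)\le C\gamma$ and the following property. If $\omega\in\Omega_\gamma$ and $\|f\|_s\le1$, the Lindstedt series converges near $\varepsilon=0$, and its sum continues holomorphically to a neighbourhood of the real interval*
$$|\varepsilon|\le\gamma^{\,2-2/l}.$$
*At every point of this interval the continuation is a KAM torus, and*
$$h(\psi,\varepsilon)=\lim_{\eta\downarrow0}\sum_{k\ge1}\frac{\varepsilon^kh^{(k)}(\psi)}{\Gamma(1+\eta k)}.\tag2$$
*Each unit vector that is diophantine with exponent $\tau$ belongs to $\Omega_\gamma$ for all small $\gamma$. For $l=2$, $\Omega_\gamma$ contains all unit vectors with $|\omega\cdot k|\ge C\gamma|k|^{-\tau}$ for all $k\ne0$.*

*(ii) The exponent is optimal. Let $J=1$. For every small $\varepsilon>0$ there is an even trigonometric polynomial $f$ with $\|f\|_s\le1$ for which a set of frequencies of measure at least $c\,\varepsilon^{l/(2l-2)}$ has no KAM torus.*

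*(iii) The summation (2) cannot be replaced by convergence. For every nonconstant trigonometric polynomial $f$ there is $c_f>0$ such that $\operatorname{meas}\{\rho(\omega)<\varepsilon\}\ge c_f\sqrt\varepsilon$ for small $\varepsilon>0$.*

*Remark:* Convergence for diophantine $\omega$ goes back to [K], with direct proofs in [E], [G2], [CF], [G]. The threshold $c\gamma^2$ and the bound $O(\sqrt\varepsilon)$ are those of [N], [P1]. Weaker arithmetic conditions have been treated since, see [Ge], [BG1] and, for diffeomorphisms of the torus, [AC]. They add a null set of frequencies, and by (iii) no such condition can improve the order $\sqrt\varepsilon$ inside the disk of convergence.

The closest earlier work concerns $l=2$. Treschev and Zubelevich [TZ] estimated the frequency gap across a resonance zone. Carletti and Laskar [CL] obtained the scaling of the breakdown threshold of the standard map at its main resonance, and noted that it implies continuation beyond the disk; see [BG2] for numerical results. The linear threshold for $l=2$ is thus the expected one, and what (i) adds there is uniformity in $f$ and $\omega$.

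For $l\ge3$ I know of no earlier gain of a power of $\varepsilon$ in frequency space. The papers [MNT], [BC], [BBCZ] construct tori near simple resonances of generic systems and estimate their measure in *phase space*. That is a different quantity: a layer of thickness $\varepsilon^N$ around a pendulum separatrix still carries frequencies of measure about $\sqrt\varepsilon/|\log\varepsilon|$. Part (i) needs tori exponentially close to the separatrices, and it assumes no genericity.

*proof:* Steps 1–5 prove (i), step 6 proves (ii), and step 7 proves (iii).

**1. The frequencies.** Put
$$\delta=\gamma^{1-1/l},\qquad \sigma=s/8,\qquad K_0=B\log(1/\delta).$$
The large constant $B$ is fixed in step 4, and then $\gamma$ is taken small. Until $B$ is fixed, $c$ and $C$ do not depend on it, while $C_B$ may. Note that $\delta^2\le\gamma\le\delta$.

Let $\Omega_\gamma$ consist of the $\omega\in\Sigma$ such that:

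(a) $|\omega\cdot k|\ge B^3\gamma|k|^{-\tau}$ for all $k\ne0$;

(b) there are an integer vector $\nu$ with $0<|\nu|\le1/\delta$ and a number $K$ such that
$$K\ge\max\Big(K_0,\frac{B\delta e^{-\sigma|\nu|}}{|\omega\cdot\nu|}\Big),\qquad |\omega\cdot k|\ge BK\delta\quad\text{for }k\notin\mathbb Z\nu,\ |k|\le K.\tag3$$

So the smaller the divisor $\omega\cdot\nu$, the higher the order up to which the other divisors must be controlled.

The set $\{|\omega\cdot\nu|\le a\}$ has measure at most $Ca/|\nu|$. The set $\{|\omega\cdot\nu|\le a,\ |\omega\cdot k|\le b\}$ has measure at most $Cab/|\nu\wedge k|$. Both bounds follow by estimating the volume of the cone over the set inside the unit ball. In particular (a) fails on a set of measure at most $C_B\gamma$.

If $|\omega\cdot k|\ge BK_0\delta$ for all $0<|k|\le K_0$, then (b) holds with $\nu=e_1$ and $K=K_0$. This applies to any fixed diophantine vector once $\gamma$ is small.

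Suppose now that (a) holds and (b) fails. Then there is a primitive $\nu$ with $|\nu|\le K_0$ and $|\omega\cdot\nu|<BK_0\delta$. Let $K$ equal the maximum in (3). Since (b) fails, there is $k$ with
$$\nu\wedge k\ne0,\qquad |k|\le K,\qquad|\omega\cdot k|<BK\delta.$$

For $l=2$ this is impossible when $B$ is large and $\gamma$ small. Indeed $\gamma=\delta^2$, and (a) gives
$$1\le|\nu\wedge k|\le|\nu||\omega\cdot k|+|k||\omega\cdot\nu|\le\max(BK_0^2\delta,C/B)+\max(BK_0^2\delta,B\delta)<1 .$$

Let $l\ge3$. The vectors $\omega$ for which $K=K_0$ have measure at most $C_BK_0^{2l+2}\delta^2\le\gamma$.

If $K>K_0$, let $N$ be the power of $2$ with $N/2<K\le N$. Then
$$|\omega\cdot\nu|\le2B\delta e^{-\sigma|\nu|}/N,$$
and $N\le C\delta/\gamma$ by (a). Two vectors of norm at most $N$ that are congruent modulo $\nu$ have divisors differing by at most $4B\delta$. Hence one representative $k$ of each class suffices, with the condition $|\omega\cdot k|\le5BN\delta$.

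Distinct classes give distinct integer points $\nu\wedge k$, lying in a ball of radius $C|\nu|N$ in a space of dimension $l-1$. Therefore $\sum|\nu\wedge k|^{-1}\le C(|\nu|N)^{l-2}$, and the excluded measure is at most
$$C_B\sum_\nu\sum_{N\le C\delta/\gamma}\delta^2e^{-\sigma|\nu|}(|\nu|N)^{l-2}\le C_B\,\delta^l\gamma^{2-l}=C_B\gamma .$$
This proves the assertions about $\Omega_\gamma$.

**2. Averaging.** Fix $\omega\in\Omega_\gamma$, with $\nu,K$ as in (b) and $\omega\cdot\nu>0$. Fix a real $\varepsilon_0$ with $|\varepsilon_0|\le\delta^2$. Steps 2–4 construct an approximate solution of (1) at $\varepsilon_0$. For this purpose one can replace $f$ by $\varepsilon_0\delta^{-2}f$ and assume $\varepsilon_0=\delta^2$.

In the variable $p$ defined by $A=J\omega+\delta p$, the motion has hamiltonian
$$\mathcal H=\omega\cdot p+\delta\,(Q(p)+f(\alpha)).$$
Given $R\ge1$, let $\mathcal D_r$ be the complex domain $|p_i|<R+r$, $|\operatorname{Im}\alpha_i|<r$, and put
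$$\|F\|_r=\sum_k\sup_{|p_i|<R+r}|F_k(p)|\,e^{r|k|}.$$
The following is a form of the normal form lemma of Nekhoroshev theory, [P2]. It is proved in appendix A1.

**Lemma 1:** *There is $B_0=B_0(R,l,s,J)$ with the following property. Suppose $K\ge B_0$ and $|\omega\cdot k|\ge B_0K\delta$ for $k\notin\mathbb Z\nu$, $|k|\le K$. Then there is a real analytic symplectic map $\Phi:\mathcal D_{s/2}\to\mathcal D_s$ with $|\Phi-\mathrm{id}|\le C/K$ and*
$$\mathcal H\circ\Phi=\omega\cdot p+\delta\big(Q(p)+g(p,\nu\cdot\alpha)+f_*(p,\alpha)\big),\qquad\|g\|_{s/2}\le2,\quad\|f_*\|_{s/2}\le2^{-sK/8}.$$

The norm of $g$ is taken as a function of $(p,\alpha)$, so its $m$-th harmonic in $x=\nu\cdot\alpha$ has weight $e^{s|m||\nu|/2}$.

Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-\frac14,\frac14]^l$ and supported in $[-\frac12,\frac12]^l$. Put $\hat g=\zeta(p/R)\,g$ and $w=e^{-s|\nu|/4}$. For real arguments, Cauchy estimates give
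$$|\partial_p^i\hat g|\le CR^{-i},\qquad|\partial_p^i\partial_x^j\hat g|\le Cw^2\qquad(i\le2,\ j=1,2),\tag4$$
with $C$ independent of $R$. For large $R$ the function $Q+\hat g$ is therefore uniformly convex in $p$.

**3. The resonant motion.** Let $T=2\pi\delta/(\omega\cdot\nu)$ and consider
$$\dot z=J^{-1}p+\partial_p\hat g(p,x),\qquad\dot p=-\nu\,\partial_x\hat g(p,x),\qquad x=2\pi t/T+\nu\cdot z.\tag5$$
This is a $T$-periodic hamiltonian system. Its lagrangian is smooth, periodic in $z$, uniformly convex in $\dot z$, and equal to $\frac12\dot z\cdot J\dot z$ for large $\dot z$. The action therefore has a minimizer among the $T$-periodic curves $z:\mathbb R\to\mathbb R^l$. This gives a $T$-periodic solution of (5).

Along it the function
$$\mathcal N(p,x)=\omega\cdot p/\delta+Q(p)+\hat g(p,x)$$
is constant, and $p$ sweeps a segment parallel to $\nu$. The quadratic function $\omega\cdot p/\delta+Q(p)$ thus oscillates by at most $4$ on that segment, which forces its length to be at most $C$. Since $\dot z$ has zero mean, the mean of $p$ is also bounded by $C$.

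Hence $|p|\le C$ independently of $R$. Fix $R$, depending only on $l,s,J$, so large that $|p_i|<R/4$. Then $\hat g=g$ near the solution.

The main point is to bound from below the speed of this solution, with no hypothesis on the critical points of $g$. The claim is
$$\frac{T\dot x}{2\pi}\ge c\,e^{-C|\nu|wT},\qquad|\dot p|\le Cw\,\dot x.\tag6$$

Write $p=p(0)+\xi\nu$ and $F(\xi,x)=\mathcal N(p(0)+\xi\nu,x)$. Then
$$\dot x=F_\xi,\qquad\dot\xi=-F_x,\qquad c|\nu|^2\le F_{\xi\xi}\le C|\nu|^2.$$
Let $W(x)=\min_\xi F(\xi,x)$, attained at $\xi_*(x)$. At $\xi_*$ one has $W'=F_x$ and $W''=F_{xx}-F_{x\xi}^2/F_{\xi\xi}$. So (4) gives $|W''|\le Cw^2$.

Let $e$ be the value of $F$ on the solution and put $u=e-W$. Since $x$ covers the whole circle, $u\ge0$ everywhere. A nonnegative function on the line satisfies $u'^2\le2u\sup|u''|$, whence
$$|W'|\le Cw\sqrt u .$$
By convexity in $\xi$, along the solution
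$$c|\nu|\sqrt u\le|\dot x|\le C|\nu|\sqrt u,\qquad|\xi-\xi_*|\le C\sqrt u/|\nu|.$$

It follows that $|du/dt|\le C|\nu|w\,u$. Since $x$ is not constant, $u$ never vanishes, and its values over a period differ by a factor at most $e^{C|\nu|wT}$. The mean of $\dot x$ is $2\pi/T$, so the first inequality in (6) follows. The second follows from
$$|F_x|\le|W'|+C|\nu|w^2|\xi-\xi_*|\le Cw\sqrt u.$$

Now put $M=e^{K/B}$. By (3),
$$M\ge1/\delta,\qquad|\nu|wT\le\frac{C\delta e^{-\sigma|\nu|}}{\omega\cdot\nu}\le CK/B .$$
Together with (a), (6) and $|\nu|\le1/\delta$, this gives
$$|\nu|,\ T,\ T^{-1},\ \gamma^{-1}\le M^C,\qquad T\dot x/2\pi\ge M^{-C}.\tag7$$
Moreover $p=P(x)$ along the solution, for a periodic function $P$ with $|\nu||P'|\le C|\nu|w\le C$.

**4. From the resonant motion to a torus.** Define
$$X(\psi)=(p(t),\,\psi+z(t)),\qquad t=T\,\nu\cdot\psi/2\pi .$$
Since $Dt=\delta$, equations (5) say that $DX$ equals the hamiltonian vector field of $\mathcal H\circ\Phi-\delta f_*$ at $X$.

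The right side of (5), with $g$ in place of $\hat g$, is holomorphic and bounded by $C|\nu|$ for $|p_i|<R/2$, $|\operatorname{Im}x|<s/4$. By (7) and the existence theorem for holomorphic differential equations, $X$ extends to a strip $|\operatorname{Im}\psi|<M^{-C}$. There it takes values in $\mathcal D_{s/4}$, and $|\partial X|\le M^C$.

Write $\Phi\circ X=(p_0(\psi),\psi+h_0(\psi))$. Then $|\operatorname{Im}(\psi+h_0)|\le s/2$. As $\Phi$ is symplectic,
$$Dh_0=\delta J^{-1}p_0+O(2^{-sK/8}),\qquad Dp_0=-\delta\,\partial f(\psi+h_0)+O(2^{-sK/8}).$$
Differentiating the first relation gives, on half the strip,
$$|\mathcal E(h_0,\varepsilon_0)|\le M^C2^{-sK/8}\le M^{C-cB}.\tag8$$

For real $\psi$, the map $\psi\mapsto\psi+h_0$ is the composition of two maps.

* The first is $\psi\mapsto\beta=\psi+z(t)$. Its jacobian matrix has entries at most $M^C$ and determinant $1+T\nu\cdot\dot z/2\pi=T\dot x/2\pi\ge M^{-C}$.
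* The second sends $\beta$ to the angular component of $\Phi(P(\nu\cdot\beta),\beta)$. Its jacobian matrix is $1+O(1/K)$, because $|\nu||P'|\le C$.

Thus $|(1+\partial h_0)^{\pm1}|\le M^C$ for real $\psi$. By a Cauchy estimate the same holds on a strip of width $M^{-C}$, after increasing $C$.

The next lemma is the Newton method in configuration space, [SZ], in a form with polynomial dependence on the data. It is proved in appendix A2.

**Lemma 2:** *There is $q=q(l,s,J,\tau)$ with the following property. Let $\Lambda\ge2$, $\varepsilon_0\in[-1,1]$, and $|\omega\cdot k|\ge\Lambda^{-1}|k|^{-\tau}$ for $k\ne0$. Let $h_0$ be periodic, real for real $\psi$, and holomorphic for $|\operatorname{Im}\psi|<1/\Lambda$, where it satisfies*
$$|\operatorname{Im}(\psi+h_0)|\le s/2,\qquad|(1+\partial h_0)^{\pm1}|\le\Lambda,\qquad|\mathcal E(h_0,\varepsilon_0)|\le\Lambda^{-q}.$$
*Then (1) has a solution that is holomorphic for $\psi$ in a strip and $\varepsilon$ in a disk centered at $\varepsilon_0$, and is a KAM torus for real $\varepsilon$.*

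Take $\Lambda=M^C$. None of the exponents $C$ above depends on $B$. So $B$ can now be fixed so large that Lemma 1 applies and (8) is smaller than $\Lambda^{-q}$. Lemma 2, used with the original $f$, then gives a holomorphic family of solutions around every $\varepsilon_0\in[-\delta^2,\delta^2]$.

**5. Gluing.** For real $\varepsilon$ there is at most one KAM torus of frequency $\omega$. The argument is the usual one for convex hamiltonians.

A KAM torus is lagrangian, by (14) below with $\mathcal E=0$. So it is the graph $A=\partial S(\alpha)$ of a function $S$ that is linear plus periodic. Its orbits are dense, hence
$$Q(\partial S)+\varepsilon f=\text{const}.\tag9$$
Given two tori, put $Y=S_1-S_0$ and $v_j=J^{-1}\partial S_j$. Subtracting the two equations (9) shows that
$$v_0\cdot\partial Y+Q(\partial Y)=v_1\cdot\partial Y-Q(\partial Y)$$
is a constant.

On the $j$-th torus $v_j\cdot\partial Y=D[Y(\psi+h_j)]$. Its average is the linear part of $Y$ evaluated at $\omega$, the same for both $j$. Averaging the left side over the first torus and the right side over the second gives $\langle Q(\partial Y)\rangle_0+\langle Q(\partial Y)\rangle_1=0$, so $\partial Y=0$.

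The two parametrizations then conjugate the same flow to the linear one. They differ by a translation of $\psi$, which vanishes because $\langle h_j\rangle=0$.

Cover $[-\delta^2,\delta^2]$ by finitely many of the disks of step 4. Two overlapping disks share a real interval, so their solutions agree. The resulting holomorphic function vanishes at $\varepsilon=0$, solves (1) and has zero average. Its Taylor series is therefore the Lindstedt series.

Finally, if a power series with positive radius continues analytically along the segment $[0,\varepsilon]$, then the limit in (2) exists and equals the continuation (Mittag-Leffler's theorem, [H], §4.11). This proves (i).

**6. Optimality.** The example is of Arnold's type, [A]. As in [B], the coupling is taken so small that the Melnikov integral decides.

Let $J=1$, $n=l-1$, $\alpha=(x,\theta)\in\mathbb T\times\mathbb T^n$ and $\omega=(\omega_1,\omega')$. In this step define $\delta$ by $\varepsilon=6\delta^2$, and put
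$$K=\lfloor\kappa\delta^{-1/n}\rfloor,\qquad\mu=e^{-aK},\qquad\varphi(\theta)=\sum_{k\in\mathbb Z^n,\ 0<|k|\le K}\cos k\cdot\theta,$$
$$V=(1-\cos x)(1+\mu\varphi(\theta)),\qquad f=-V/6 .$$
The constants $\kappa$ (small), $a\ge2$ and $\eta$ (small) will be chosen in this order. For small $\delta$ one has $\|\mu\varphi\|_s\le\frac12$, $\|f\|_s\le1$ and $|\partial^2V|\le2$.

In the time $\delta t$ the equation of motion is $\ddot\alpha=\partial V$. By (9), a KAM torus is a graph $\dot\alpha=\partial S(\alpha)$ with $\frac12|\partial S|^2-V=e$ constant. Its orbits have mean velocity $\omega/\delta$. Such a graph has two standard properties, cf. [He].

First, $|\partial^2S|\le\sqrt2$. Indeed $\Pi=\partial^2S$ satisfies $\dot\Pi+\Pi^2=\partial^2V$ along orbits. Where the operator norm of $\Pi$ is maximal, the corresponding unit eigenvector $v$ has $v\cdot\dot\Pi v=0$, so $|\Pi|^2\le2$. In particular $|\partial S-\omega/\delta|\le C_0$, with $C_0$ depending only on $l$.

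Second, an orbit segment on the torus is the only path of least action with its endpoints and duration. This follows from
$$\tfrac12|\dot\alpha|^2+V=\tfrac12|\dot\alpha-\partial S|^2+\dot\alpha\cdot\partial S-e .$$

Let $Z$ be the set of $\omega\in\Sigma$ with rationally independent components such that
$$0<\omega_1\le\eta\delta/K,\qquad|\omega'\cdot k|\ge(2C_0+1)K\delta\quad\text{for }0<|k|\le2K .$$
For fixed $\omega_1$ and $n\ge2$, the last condition removes a fraction at most $CK\delta\sum|k|^{-1}\le C\kappa^n$ of the vectors $\omega'$. For $n=1$ and small $\kappa$ it removes none. So for small $\kappa$,
$$\operatorname{meas}Z\ge c\eta\delta/K\ge c\eta\,\varepsilon^{l/(2l-2)}.$$
Suppose that some $\omega\in Z$ has a KAM torus.

*The angle $x$ increases on the whole torus.* Assume $\dot x=0$ at some point, and recall that $\ddot x=(1+\mu\varphi)\sin x$. If $x\in\pi\mathbb Z$ there, then $x$ stays constant, contrary to $\omega_1>0$. Otherwise take $0<x<2\pi$. The force points toward $x=\pi$, so the orbit reaches that level both in the past and in the future. Reflecting the segment in between by $x\to2\pi-x$ gives a different path with the same endpoints and action, which is impossible. Hence $\dot x>0$.

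*The torus passes very close to $x=\dot x=0$.* Let $y_*$ be the minimum of $\dot x$ on the section $x=0$, attained at $\theta_0$. Integrating from the nearest passage through this section gives $\dot x^2\ge y_*^2+1-\cos x$. So a turn of $x$ lasts at most $C\log(2+1/y_*)$. The mean duration of a turn is $2\pi\delta/\omega_1\ge2\pi K/\eta$, and therefore
$$y_*\le e^{-cK/\eta}.\tag{10}$$

*The Melnikov function takes negative values.* Let $I$ be the value of $\dot\theta$ at $(0,\theta_0)$. Then $|I\cdot k|\ge K$ for $0<|k|\le2K$. Thus the numbers $\lambda_k=I\cdot k$, $0<|k|\le K$, are at distance at least $K$ from $0$ and from each other. By the pigeonhole principle the least positive one is at most $CK^{1-n}/\delta\le CK$.

On the separatrix $x=4\arctan e^t$ one has $1-\cos x=2\cosh^{-2}t$. Integrating by parts and using $\int e^{i\lambda t}\cosh^{-2}t\,dt=\pi\lambda/\sinh(\pi\lambda/2)$ gives
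$$\mathcal M(t_1):=\int_0^{2\pi}\varphi\big(\theta_0+I(t_1+\log\tan\tfrac x4)\big)\sin x\,dx=\sum_{\lambda_k>0}\frac{4\pi\lambda_k^2}{\sinh(\pi\lambda_k/2)}\sin(k\cdot\theta_0+\lambda_kt_1).$$
For large $K$, the amplitude of the term with the least $\lambda_k$ exceeds twice the sum of the others. Hence every interval of length $1$ contains a point where
$$\mathcal M(t_1)\le-e^{-C_1K},\tag{11}$$
with $C_1$ independent of $a$ and $\eta$. Choose $a=2C_1+2$.

*The torus forbids such values.* Let $m$ be a large constant. By (10), $\eta$ can be chosen so that $y_*\le\mu^m$. For $\mu^m\le r\le\mu$, follow the orbit on the torus that starts at $(r,\theta_0)$. Initially $0<\dot x\le Cr$ and $\dot\theta=I+O(r)$.

For $r\le x\le\pi$ one has $c(x^2-r^2)\le\dot x^2\le Cx^2$. The time $t_1(r)$ at which the orbit reaches $\pi$ is thus between $c\log(1/r)$ and $C\log(1/r)$. It is continuous in $r$, so for large $m$ it covers an interval of length $1$.

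The pendulum energy $E=\frac12\dot x^2-(1-\cos x)$ satisfies $dE/dx=\mu\varphi(\theta)\sin x$. It is $O(\mu^2)$ at the start and positive at $x=2\pi$. Therefore
$$\int_r^{2\pi}\varphi(\theta)\sin x\,dx\ge-C\mu.\tag{12}$$

Write $O^*$ for bounds up to a factor $K^C$. Then $E=O^*(\mu)$, $\ddot\theta=O^*(\mu)$ and $I=O^*(1)$. For $\mu^{1/4}\le x\le2\pi-\mu^{1/4}$ it follows in turn that
$$\dot x=2\sin\tfrac x2\,\big(1+O^*(\mu^{1/2})\big),\qquad t=t_1+\log\tan\tfrac x4+O^*(\mu^{1/2}),\qquad\theta=\theta_0+It+O^*(\mu).$$
The two end intervals contribute $O^*(\mu^{1/2})$ both to (12) and to $\mathcal M$.

So (12) gives $\mathcal M(t_1)\ge-K^Ce^{-(C_1+1)K}$ on an interval of length $1$. For large $K$ this contradicts (11), and (ii) is proved.

**7. The radius of convergence.** The device of keeping only extreme harmonics comes from [GP]. Let $\nu$ be a vertex of the convex hull of $\{k:f_k\ne0\}$.

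Each Fourier coefficient of $h^{(k)}$ is a combination of products $f_{\nu_1}\cdots f_{\nu_k}$ whose indices sum to its own index. For the index $k\nu$, all the $\nu_i$ equal $\nu$. This coefficient can therefore be computed with $f$ replaced by $f_\nu e^{i\nu\cdot\alpha}$.

For that potential, $y=\nu\cdot h$ is a function of $x=\nu\cdot\psi$ and solves $(\omega\cdot\nu)^2y''=-2i\varepsilon Q(\nu)f_\nu e^{i(x+y)}$. Substitution shows that
$$y=2i\log\Big(1+\frac{\varepsilon Q(\nu)f_\nu}{(\omega\cdot\nu)^2}\,e^{ix}\Big).$$
Hence $\rho(\omega)\le(\omega\cdot\nu)^2/(Q(\nu)|f_\nu|)$, which implies (iii). ∎

*Comments:*

(1) Let $f$ be a nonconstant trigonometric polynomial and $\varepsilon>0$ small. Among the frequencies with $\rho(\omega)<\varepsilon$, all but a fraction $O(\varepsilon^{1/(2l-2)})$ still have a torus, and (2) recovers it. In particular the ratio between the real breakdown threshold and $\rho(\omega)$ is unbounded, for every $l\geq2$.

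(2) The exponent has a simple heuristic reading. A pendulum with proper frequency $\delta$ rotates with frequency $\gamma\ll\delta$ only at a distance $e^{-C\delta/\gamma}$ from its separatrix. For a typical choice of the other $l-1$ frequencies, averaging is accurate to $\exp(-c\delta^{-1/(l-1)})$, a size familiar from the splitting of separatrices, [LMS]. The two match at $\gamma\approx\delta^{l/(l-1)}$. Letting $K$ depend on $\omega$ in (3) is what avoids logarithmic losses.

(3) Part (ii) shows that (i) is optimal, up to constants, among bounds that depend on $f$ only through $\|f\|_s$. This remains so if $\Omega_\gamma$ is allowed to depend on $f$. The polynomial in (ii) depends on $\varepsilon$, and it is not claimed that a single $f$ attains the bound for all $\varepsilon$.

(4) The constants here depend on all the eigenvalues of $J$. The independence of the twist obtained in [G2], [G] inside the disk is not asserted on the larger interval.

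**Appendix A1: Proof of Lemma 1.**

The norms $\|\cdot\|_r$ are submultiplicative, and every first derivative satisfies $\|\partial F\|_{r-d}\le\|F\|_r/d$. Let $L=\{\cdot,\chi\}$ with $\|\chi\|_r\le cd^2$.

The time one flow of $\chi$ maps $\mathcal D_{r-d}$ into $\mathcal D_r$ and moves points by at most $C\|\chi\|_r/d$. Dividing a loss $d/2$ into $m$ equal parts gives
$$\|L^mF\|_{r-d}\le m!\,(C\|\chi\|_r/d^2)^m\|F\|_{r-d/2}.$$
Applied to $LF$, this yields
$$\sum_{m\ge1}\|L^mF\|_{r-d}/m!\le C\|\partial F\|_{r-d/2}\|\chi\|_r/d .$$

Put $\mathcal H_0=\omega\cdot p+\delta Q$. Suppose the hamiltonian is $\mathcal H_0+\delta(g_j+f_j)$ on $\mathcal D_r$, where $g_j$ has harmonics only in $\mathbb Z\nu$. Split $f_j=f'+f''+f'''$ into the harmonics in $\mathbb Z\nu$, the other harmonics with $|k|\le K$, and the rest.

For large $B_0$, the divisors of $f''$ satisfy $|k\cdot(\omega+\delta J^{-1}p)|\ge B_0K\delta/2$. So $\{\mathcal H_0,\chi\}=-\delta f''$ has a solution with $\|\chi\|_r\le2\|f_j\|_r/(B_0K)$. Its flow gives $g_{j+1}=g_j+f'$ and
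$$f_{j+1}=f'''+(e^L-1)(g_j+f_j)-\sum_{m\ge1}\frac{L^mf''}{(m+1)!}.$$
Hence
$$\|f_{j+1}\|_{r-d}\le\Big(e^{-Kd}+\frac{C}{B_0Kd}\big(\|\partial g_j\|_r+\|f_j\|_r/d\big)\Big)\|f_j\|_r.\tag{13}$$

Start from $g_0=0$, $f_0=f$, and make one step with $d=s/8$. This gives $\|f_1\|\le e^{-sK/8}+C/(B_0K)\le1/K$.

Then make $\lfloor sK/8\rfloor$ steps with $d=2/K$, which lose at most $s/4$ in width. Inductively, on the current domain,
$$\|f_j\|\le2^{1-j}/K,\qquad\|\partial g_j\|\le\frac8s+\sum_{1\le i<j}\frac K2\|f_i\|\le\frac8s+1 .$$
Indeed these bounds give $\|\chi\|\le2/(B_0K^2)\le cd^2$, and they make the factor in (13) at most $e^{-2}+C/B_0\le\frac12$.

The last remainder is at most $2^{-sK/8}$, and $\|g\|\le1+2/K\le2$. The displacements add up to at most $C/K$. ∎

**Appendix A2: Proof of Lemma 2.**

For a periodic $h$ put
$$U=1+\partial h,\qquad a=U^TJU,\qquad b=U^TJ\,DU-(DU)^TJU.$$
The matrix $b$ represents the symplectic form on the torus $\psi\mapsto(J(\omega+Dh),\psi+h)$. Differentiating the definition of $\mathcal E$ gives $\partial\mathcal E=JD^2U+\varepsilon\,\partial^2f\,U$. One has
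$$\langle U^T\mathcal E\rangle=0,\qquad\langle b\rangle=0,\qquad Db=U^T\partial\mathcal E-(\partial\mathcal E)^TU.\tag{14}$$
The first identity holds because
$$U^T\mathcal E=D(U^TJDh)+\partial\big[\varepsilon f(\psi+h)-\tfrac12Dh\cdot JDh\big].$$
The second holds because $b_{ij}=\partial_j(U^TJDh)_i-\partial_i(U^TJDh)_j$. The third follows from the symmetry of $\partial^2f$.

For a correction $h\to h+Uv$, direct expansion gives
$$\mathcal E(h+Uv)=U^{-T}\big[U^T\mathcal E+D(a\,Dv)\big]+(\partial\mathcal E)\,v+U^{-T}b\,Dv+O(|Uv|^2).\tag{15}$$
The bracket vanishes if
$$v=D^{-1}\big[a^{-1}(\beta-G)\big],\qquad G=D^{-1}(U^T\mathcal E),\qquad\beta=\langle a^{-1}\rangle^{-1}\langle a^{-1}G\rangle .$$
Here $D^{-1}$ acts on functions with zero average. It costs a factor at most $C\Lambda d^{-\tau-l}$ for a loss $d$ in width.

For $h=h_0$ and real $\psi$ the matrix $a$ is positive, so $\langle a^{-1}\rangle\ge c\Lambda^{-2}$. Hence there is $C_2$ such that every $h$, possibly complex, within $\Lambda^{-C_2}$ of $h_0$ in the $C^1$ norm on a substrip satisfies there
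$$|U^{\pm1}|\le2\Lambda,\qquad|\langle a^{-1}\rangle^{-1}|\le C\Lambda^2,\qquad|\operatorname{Im}(\psi+h)|\le3s/4 .$$

Take a disk around $\varepsilon_0$, of radius at most $1$, on which $|\mathcal E(h_0,\varepsilon)|\le2\Lambda^{-q}$. Iterate the correction on the strips of width $(1+2^{-j})/2\Lambda$. Let $e_j$ be the supremum of the error over the $j$-th strip and the disk.

By (14) and Cauchy estimates, $b$, $\partial\mathcal E$, $v$ and $Dv$ are at most $(2^j\Lambda)^Ce_j$ on the next strip. Thus (15) gives
$$\|h_{j+1}-h_j\|_{C^1}\le(2^j\Lambda)^{C_3}e_j,\qquad e_{j+1}\le(2^j\Lambda)^{C_3}e_j^2,$$
as long as the iterates stay within $\Lambda^{-C_2}$ of $h_0$.

The numbers $x_j=(2^{j+1}\Lambda)^{C_3}e_j$ satisfy $x_{j+1}\le x_j^2$. For large $q$ their sum is less than $\Lambda^{-C_2}$. So the iteration continues indefinitely and converges uniformly.

The limit solves (1), is holomorphic in $(\psi,\varepsilon)$, is real for real arguments, and has $U$ invertible. Replacing it by $h(\psi-\langle h\rangle)-\langle h\rangle$, on a smaller strip and disk, makes its average zero. ∎
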